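\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Two halves make a salami}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hua and M\"unch proved that a weighted graph with non-negative Ollivier curvature and two ends of infinite volume has no further end, is flat and recurrent, and carries a harmonic function with constant gradient. We give a short, self-contained proof of this theorem in its full generality. Perron's method assigns a superharmonic Busemann function to every set of infinite volume and finite boundary. For two disjoint such sets, the sum of the two functions attains its minimum and is therefore constant. All four assertions follow from this identity.
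\end{abstract}

\tableofcontents

\section{Introduction}

To count the ends of a salami, it is enough to cut it in half. In this way, we obtain a simpler proof of the following theorem.

\begin{theorem}[Hua and M\"unch {\cite[Theorem~1.1]{HM}}]\label{thm:main}
Suppose that $G=(V,w,m,d)$ is a salami, meaning that its Ollivier curvature is non-negative and that two or more of its ends have infinite volume. Then the following hold.

\medskip
\begingroup
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cl}
(Theorem~\ref{thm:ends}) & The number of ends of $G$ is two.\\
(Corollary~\ref{cor:flat}) & The graph $G$ is flat.\\
(Theorem~\ref{thm:recurrent}) & The graph $G$ is recurrent.\\
(Theorem~\ref{thm:gradient}) & Some harmonic function $h$ satisfies $\nabla_+h=\nabla_-h=1$ on $V$.
\end{tabular}
\endgroup
\end{theorem}

As in \cite{HM}, the metric $d$ is an arbitrary path metric with finite balls, and no bounds on the weights or the degrees are assumed.

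Here is an outline of the argument. Call $A\subseteq V$ a \emph{half} if it has infinite measure and finite boundary. Let $f$ be the supremum of all $1$-Lipschitz functions $g\geq0$ which are positive at only finitely many vertices of $A$ and satisfy $\Delta g\geq\eps$ there. It is finite because $m(A)=\infty$. By maximality, a path along which $f$ descends with slope one can get stuck only at a vertex of $A$ where $\Delta f\leq\eps$, see Lemma~\ref{lem:perron}. Non-negative curvature carries this inequality back up the path, so it holds on all of $V$. Normalizing and letting $\eps\to0$ gives a superharmonic function $b_A$ which grows like the distance outside $A$, see Lemma~\ref{lem:existence}. For disjoint halves $A$ and $B$, the minimum principle yields
\[
b_A+b_B=\mathrm{const},
\]
see Lemma~\ref{lem:sum}. Hence $b_A$ is harmonic. There is no third end, since both summands would tend to $+\infty$ along it.

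\subsection{Interpretation of the proof}

The argument follows the pattern of the splitting theorem of Cheeger and Gromoll \cite{CG}, see also \cite{EH}. There, the two Busemann functions of a line are superharmonic, and their sum attains its minimum. On graphs, the classical Busemann functions do not serve this purpose, as was pointed out in \cite[Section~1.2]{HM}, see Example~\ref{ex:classical}. The new ingredient here is a direct construction of a substitute, which uses one end at a time.

The construction is an instance of Perron's method \cite{Perron} for an elliptic equation with gradient constraint, a type of equation studied in \cite{Evans}. Prescribing a positive Laplacian on the positivity set, which bounds the volume of this set, is familiar from obstacle problems and from the divisible sandpile \cite{LP}.

\subsection{History of the proof}

The proof in \cite{HM} runs through twelve lemmas. Functions on a finite connected separating set $K$ are extended minimally to one side and maximally to the other. A minimax argument, based on a discrete time contraction estimate obtained from Kantorovich duality, makes the Laplacian constant on $K$, and the constant is shown to vanish. Further steps spread harmonicity from $K$ to $V$, prove uniqueness, and prove invariance under two kinds of changes of the partition.

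The minimax step is now known as the Laplacian separation principle. It was taken up by M\"unch \cite[Theorem~5.1]{M} and by Brena, Hutchcroft and M\"unch \cite[Appendix~A]{BHM}, and Li and M\"unch \cite{LM} approached it by a nonlinear flow. Hehl and M\"unch \cite{HeM} use transport plans to show that a harmonic function which attains its Lipschitz constant does so at every vertex. These works have other goals, and we know of no complete proof of Theorem~\ref{thm:main} besides the original one. Closest in spirit to the present proof is an abandoned attempt reported in \cite[Section~1.2]{HM}. It also used superharmonic functions coming from both ends, but it needed a previously constructed harmonic function, recurrence, and strong assumptions on the weights.

The present proof needs no separation principle, no extension operator and no optimal transport. Since $b_A$ is superharmonic on the whole graph from the outset, one application of the minimum principle replaces the spreading, uniqueness and invariance steps. No result is quoted, but several ideas are taken from \cite{HM}:
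\begin{itemize}
\item seeking functions which grow with slope one away from a finite set, and comparing their Laplacians along paths of slope one,
\item playing a summation by parts against infinite measure \cite[Lemma~3.4]{HM},
\item the test function for recurrence \cite[Lemma~3.9]{HM} and the deduction of flatness \cite[Corollary~3.16]{HM}.
\end{itemize}

\subsection{Structure of the article}

Section~\ref{sec:setup} fixes the definitions, which are those of \cite{HM}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The two examples in Section~\ref{sec:examples} serve only as illustration.

\section{Setup and basic facts}\label{sec:setup}

Throughout, $V$ is a countable set, $w:V\times V\to[0,\infty)$ is symmetric and vanishes on the diagonal, and $m:V\to(0,\infty)$ is regarded as a measure. Vertices $x,y$ are neighbors, written $x\sim y$, if $w(x,y)>0$. A \emph{graph} $G=(V,w,m,d)$ is always connected and locally finite, and $d$ is a path metric with finite balls. Being a path metric means that $d(x,y)$ is the infimum of $\sum_i d(x_{i-1},x_i)$ over all paths $x=x_0\sim\dots\sim x_n=y$. The \emph{number of ends} of $G$ is the supremum, over finite $F\subseteq V$, of the number of infinite connected components of $V\setminus F$.

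For $f\in\R^V$, put
\[
\Delta f(x):=\frac1{m(x)}\sum_y w(x,y)(f(y)-f(x)),\qquad
\nabla_-f(x):=\max_{y\sim x}\frac{f(x)-f(y)}{d(x,y)},\qquad
\nabla_+f:=\nabla_-(-f).
\]
The function $f$ is \emph{harmonic} if $\Delta f=0$, and \emph{superharmonic} if $\Delta f\leq0$. Let $\Lip(1)$ be the set of $1$-Lipschitz functions on $(V,d)$. Since $d$ is a path metric, $f\in\Lip(1)$ is equivalent to $\nabla_-f\leq1$ on $V$.

Two facts are immediate from the formula for $\Delta$. The first is that
\begin{equation}\label{eq:touch}
f\geq g\ \text{ and }\ f(x)=g(x)\quad\Longrightarrow\quad\Delta f(x)\geq\Delta g(x).
\end{equation}
The second is the \emph{minimum principle}: if a superharmonic function attains its minimum at a vertex, then it does so at all neighbors, and hence it is constant.

For finitely supported $\phi$, write $\langle\phi,f\rangle:=\sum_x\phi(x)f(x)m(x)$. The graph is \emph{recurrent} if $-\langle\phi,\Delta\phi\rangle$ can be made arbitrarily small by finitely supported $\phi$ with $\|\phi\|_\infty=1$. Our test functions will moreover equal one at a fixed vertex.

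\subsection{Ollivier curvature}

We use Ollivier's curvature \cite{O} in the form given by M\"unch and Wojciechowski \cite{MW},
\[
\kappa(x,y):=\frac1{d(x,y)}\inf\bigl\{\Delta f(x)-\Delta f(y):\ f\in\Lip(1),\ f(y)-f(x)=d(x,y)\bigr\}.
\]
A graph is \emph{flat} if $\min_{y\sim x}\kappa(x,y)=0$ for every $x\in V$. Non-negative curvature says that for all $f\in\Lip(1)$ and $x\sim y$,
\begin{equation}\label{eq:curv}
f(y)-f(x)=d(x,y)\quad\Longrightarrow\quad\Delta f(y)\leq\Delta f(x).
\end{equation}

\subsection{Salamis and their halves}

\begin{definition}
A \emph{salami partition} $(X,Y,K)$ is a partition of $V$ such that $K$ is finite, $m(X)=m(Y)=\infty$, and no edge joins $X$ to $Y$. A \emph{salami} is a graph of non-negative curvature which has a salami partition.
\end{definition}

\begin{definition}
A set $A\subseteq V$ is a \emph{half} if $m(A)=\infty$ and if its boundary
\[
\partial A:=\{x\in A:\ x\sim y\text{ for some }y\notin A\}
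\]
is finite.
\end{definition}

By local finiteness, the sets $X$ and $Y$ of a salami partition are halves, and a half remains a half when finitely many vertices are added or removed.

\section{Halves, Busemann functions and harmonic functions}\label{sec:proof}

We attach a function to each half, and then derive Theorem~\ref{thm:main} by adding two of these functions.

\subsection{A Perron construction}

The first lemma needs no curvature assumption.

\begin{lemma}\label{lem:perron}
Let $A$ be a half of a graph $G$, and let $\eps>0$. Then there is a non-negative $f\in\Lip(1)$ such that for all $x\in V$,
\[
\nabla_-f(x)<1\quad\Longrightarrow\quad x\in A\ \text{ and }\ \Delta f(x)\leq\eps.
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of all non-negative $g\in\Lip(1)$ such that
\[
A_g:=\{x\in A: g(x)>0\}\ \text{ is finite,}\qquad\text{and}\qquad\Delta g\geq\eps\ \text{ on }A_g.
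\]
Then $0\in\mathcal S$, and $\mathcal S$ is closed under finite maxima by \eqref{eq:touch}. Define $f(x):=\sup_{g\in\mathcal S}g(x)$.

We first check that $f$ is finite. For $g\in\mathcal S$,
\[
\eps\, m(A_g)\leq\sum_{x\in A_g}m(x)\Delta g(x)
=\sum_{\substack{x\in A_g\\ y\notin A_g}}w(x,y)(g(y)-g(x))
\leq\sum_{\substack{x\in\partial A\\ y\notin A}}w(x,y)d(x,y)=:C<\infty,
\]
because the edges inside $A_g$ cancel and the terms with $y\in A\setminus A_g$ are non-positive. Choose a finite $F\subseteq A$ with $m(F)>C/\eps$. If $f$ were positive on all of $F$, a finite maximum would give $g\in\mathcal S$ with $F\subseteq A_g$, which is impossible. So $f$ vanishes somewhere. Being a supremum of $1$-Lipschitz functions, it is thus finite everywhere and belongs to $\Lip(1)$.

Now suppose that the implication fails at $x$. This means that $u=f$ satisfies
\begin{equation}\label{eq:slack}
\nabla_-u(x)<1,\qquad\text{and}\qquad\Delta u(x)>\eps\ \text{ in case }x\in A.
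\end{equation}
This is an open condition on the values of $u$ at $x$ and its finitely many neighbors, so it also holds for $f+\delta1_x$ with some $\delta>0$. As $\mathcal S$ is closed under finite maxima, it contains functions arbitrarily close to $f$ on these vertices. Hence there is $g\in\mathcal S$ such that $u:=g+\delta1_x$ satisfies \eqref{eq:slack} and $u(x)>f(x)$. On $V\setminus\{x\}$, we have $u=g$, $\nabla_-u\leq\nabla_-g$ and $\Delta u\geq\Delta g$. Together with \eqref{eq:slack}, this shows $u\in\mathcal S$, contradicting $u(x)>f(x)$.
\end{proof}

\subsection{Existence of Busemann functions}

\begin{definition}
A \emph{Busemann function} of a half $A$ is a function $b\in\Lip(1)$ such that
\begin{enumerate}[(a)]
\item $\Delta b\leq0$ on $V$,
\item $\nabla_-b=1$ on $V\setminus A$,
\item for every $y\notin A$, there is $x\in\partial A$ with $b(y)=b(x)+d(x,y)$.
\end{enumerate}
\end{definition}

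These conditions are unaffected by adding a constant to $b$. Curvature now enters, to extend the bound on the Laplacian from Lemma~\ref{lem:perron} to all vertices.

\begin{lemma}\label{lem:existence}
In a graph of non-negative curvature, every half $A$ has a Busemann function.
\end{lemma}

\begin{proof}
Take $f=f_\eps$ from Lemma~\ref{lem:perron}, and let $y\in V$. Start at $x_0:=y$. As long as $\nabla_-f(x_i)=1$, choose $x_{i+1}\sim x_i$ with $f(x_i)-f(x_{i+1})=d(x_i,x_{i+1})$. By the triangle inequality and since $0\leq f\in\Lip(1)$,
\[
d(y,x_i)=f(y)-f(x_i)\leq f(y).
\]
The $x_i$ are distinct and lie in a finite ball, so the path stops at some $x_n$ with $\nabla_-f(x_n)<1$. By Lemma~\ref{lem:perron} and \eqref{eq:curv}, we get $x_n\in A$ and
\[
\Delta f(y)=\Delta f(x_0)\leq\dots\leq\Delta f(x_n)\leq\eps.
\]
If $y\notin A$, then $n\geq1$, and the first $x_i$ in $A$ belongs to $\partial A$. Thus $f_\eps$ satisfies (b), (c) and $\Delta f_\eps\leq\eps$ on $V$.

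Fix $o\in V$. As $|f_\eps-f_\eps(o)|\leq d(o,\cdot)$, the functions $f_\eps-f_\eps(o)$ converge pointwise to some $b\in\Lip(1)$ along a sequence $\eps\to0$. The limit satisfies (a) and (b) by local finiteness, and (c) because $\partial A$ is finite.
\end{proof}

\subsection{Adding two Busemann functions}

From now on, $b_A$ denotes any Busemann function of $A$.

\begin{lemma}\label{lem:sum}
Let $A$ and $B$ be disjoint halves of a salami. Then,
\begin{enumerate}[(1)]
\item $b_A+b_B$ is constant, and $b_A$ is harmonic,
\item the sets $\{b_A\leq r\}\setminus A$ and $\{b_A\geq r\}\setminus B$ are finite for every $r\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (1). Put $u:=b_A+b_B$. For $y\notin A$, property (c) and $b_B\in\Lip(1)$ give $x\in\partial A$ with
\[
u(y)=b_A(x)+d(x,y)+b_B(y)\geq u(x).
\]
Likewise, for $y\notin B$, there is $x\in\partial B$ with $u(y)\geq u(x)$. Every vertex lies outside $A$ or outside $B$, so $u$ attains its global minimum on the finite set $\partial A\cup\partial B$. By (a) and the minimum principle, $u$ is constant. Hence $0\geq\Delta b_A=-\Delta b_B\geq0$.

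We turn to (2). By (c), the set $\{b_A\leq r\}\setminus A$ lies within bounded distance of $\partial A$, so it is finite. The same applies to $b_B=\mathrm{const}-b_A$ and $B$.
\end{proof}

It remains to read off the four assertions. For the rest of the section, $(X,Y,K)$ is a salami partition of a salami $G$, and $h:=b_X$. By Lemma~\ref{lem:sum}, the function $h$ is harmonic.

\begin{theorem}\label{thm:recurrent}
The salami $G$ is recurrent.
\end{theorem}

\begin{proof}
Fix $o\in V$ and normalize $h(o)=0$. By Lemma~\ref{lem:sum}(2), each set $\{|h|\leq R\}$ is finite, and with finitely many exceptions we have $h<0$ on $X$ and $h>0$ on $V\setminus X$. As $h$ is harmonic and only finitely many edges leave $X$, the function $\Delta|h|$ has finite support.

For $R>0$, the function $\phi:=\max(1-|h|/R,0)$ has finite support, and $\|\phi\|_\infty=\phi(o)=1$. Wherever $\phi>0$, we have $-\Delta\phi\leq\frac1R\Delta|h|$ by \eqref{eq:touch}. Therefore,
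\[
-\langle\phi,\Delta\phi\rangle\leq\frac1R\sum_{x\in V}m(x)\bigl|\Delta|h|(x)\bigr|\longrightarrow0\qquad\text{as }R\to\infty.\qedhere
\]
\end{proof}

To count the ends, we choose connected halves.

\begin{theorem}\label{thm:ends}
The number of ends of the salami $G$ is two.
\end{theorem}

\begin{proof}
Let $F\subseteq V$ be finite. Each component of $V\setminus(F\cup K)$ lies in $X$ or in $Y$, and contains a neighbor of $F\cup K$. So there are finitely many components, and among them are some $A\subseteq X$ and $B\subseteq Y$ of infinite measure. In particular, there are at least two ends.

The sets $A$ and $B$ are disjoint halves, so $V\setminus(A\cup B)$ is finite by Lemma~\ref{lem:sum}(2) with $r=0$. Hence every infinite component of $V\setminus F$ meets, and thus contains, $A$ or $B$. There are at most two such components.
\end{proof}

To compute the gradient at a vertex, we remove that vertex from the halves.

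\begin{theorem}\label{thm:gradient}
The harmonic function $h$ satisfies $\nabla_+h=\nabla_-h=1$ on $V$.
\end{theorem}

\begin{proof}
Let $v\in V$. Lemma~\ref{lem:sum}(1), applied to the pairs $(X,Y)$, $(X\setminus\{v\},Y)$ and $(X,Y\setminus\{v\})$, shows that $h$ agrees with both $b_{X\setminus\{v\}}$ and $-b_{Y\setminus\{v\}}$ up to additive constants. Now (b) gives $\nabla_-h(v)=1$ and $\nabla_+h(v)=1$.
\end{proof}

\begin{corollary}\label{cor:flat}
The salami $G$ is flat.
\end{corollary}

\begin{proof}
Given $x\in V$, Theorem~\ref{thm:gradient} provides $y\sim x$ with $h(y)-h(x)=d(x,y)$. Then
\[
0\leq d(x,y)\kappa(x,y)\leq\Delta h(x)-\Delta h(y)=0.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\begin{remark}
In \cite[Theorem~3.15]{HM}, the gradient identity is stated for all members of a class $\mathcal H$. It consists of the harmonic $f\in\Lip(1)$ with
\[
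f=\max_{v\in K}\bigl(f(v)-d(v,\cdot)\bigr)\ \text{ on }X,\qquad
f=\min_{v\in K}\bigl(f(v)+d(v,\cdot)\bigr)\ \text{ on }Y.
\]
This version follows too, since $\mathcal H=h+\R$, whether or not $K$ is connected. Indeed, by Lemma~\ref{lem:sum}(1), the function $h$ agrees with $b_{X\cup K}$ and $-b_{Y\cup K}$ up to constants. Both halves have their boundary in $K$, so (c) gives $h\in\mathcal H$. For any $f\in\mathcal H$, the formulas for $f$ on $Y$ and for $h$ on $X$ show, as in Lemma~\ref{lem:sum}, that $f-h$ attains its minimum on $K$. Hence $f-h$ is constant.
\end{remark}

\section{Examples}\label{sec:examples}

In both examples, $V=\Z$ and $d$ is the combinatorial distance.

\subsection{Why not the classical Busemann function?}

\begin{example}\label{ex:classical}
Consider the salami of \cite[Example~6.4]{HM}, where $m=1$ and integers differing by one or two are joined by an edge of weight one. The classical Busemann function of the ray $0,-2,-4,\dots$ is
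\[
\lim_{n\to\infty}\bigl(d(x,-2n)-n\bigr)=\lceil x/2\rceil.
\]
Its Laplacian is $(-1)^x$, so it is not superharmonic. In contrast, $b(x)=x/2$ satisfies (a), (b) and (c) for the half $\{x\leq0\}$, whose boundary is $\{-1,0\}$.
\end{example}

\subsection{Why must a half have infinite measure?}

\begin{example}
Let $m(n)=w(n,n+1)=2^n$, with no other edges. If $f\in\Lip(1)$ and $f(n+1)-f(n)=1$, then $\Delta f(n)\geq\frac12\geq\Delta f(n+1)$, so the curvature is non-negative. The infinite set $A=\{n\leq0\}$ has boundary $\{0\}$ and measure two. Property (c) would force $b(n)=b(0)+n$ for $n\geq0$, and then $\Delta b(1)=\frac12$. Thus Lemma~\ref{lem:existence} fails for this set.
\end{example}

\end{document}
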